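\documentclass[reqno, 11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cf}{cf}
\newcommand{\dc}[1]{\lceil #1\rceil}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{An optimal existence theorem for normal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Pitz's unified existence theorem for normal spanning trees, as well as its later version for fat cliques. The new criterion is best possible: it determines all graphs whose exclusion, as a minor or as a topological minor, forces a normal spanning tree.

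We also extend the criterion to normal order trees of height at most $\kappa$, for every infinite cardinal $\kappa$. The same argument extends Halin's normal spanning tree conjecture, proved by Pitz and in rooted form by Lorenz and Pitz, from $\aleph_0$ to all infinite cardinals.
\end{abstract}

\maketitle

\section{Overview}

A rooted tree $T$ in a graph $G$ is \emph{normal} if every path of $G$ that meets $T$ in precisely its ends has these ends comparable in the tree order. Countable connected graphs always have normal spanning trees, whereas $K_{\aleph_0,\aleph_1}$ has none.

Jung \cite{jung} showed that a connected graph has a normal spanning tree exactly when its vertex set is a countable union of \emph{dispersed} sets, that is, sets which can be separated from any given ray by finitely many vertices. Halin \cite{halin78} showed that it suffices to exclude $TK^{\aleph_0}$s, the subdivisions of the countable clique. By a criterion of Diestel \cite{diestel16}, it even suffices to exclude \emph{fat} $TK^{\aleph_0}$s, in which every edge of the clique is replaced by $\aleph_1$ parallel edges before subdividing. Pitz \cite{unified} unified the theorems of Jung and Halin by replacing the rays in Jung's theorem with $TK^{\aleph_0}$s, and then improved this as follows \cite[Theorem~4]{quickly}. We understand separation from a fat $TK^{\aleph_0}$ as separation from its branch vertices.

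\begin{theorem}[Pitz, 2021]\label{thm_fat}
A connected graph has a normal spanning tree if and only if its vertex set is covered by countably many sets, each of which can be finitely separated from every fat $TK^{\aleph_0}$.
\end{theorem}

A second line of work concerns minors. A graph has \emph{colouring number at most $\kappa$} if its vertices can be well-ordered so that each has fewer than $\kappa$ earlier neighbours. A minor is \emph{$U$-rooted} if all its branch sets meet $U$. The following result was conjectured for $U=V(G)$ by Halin \cite{halin00}, proved in that case in \cite{conj}, and proved in general in \cite{lorenz}.

\begin{theorem}[Pitz, 2021; Lorenz and Pitz, 2025]\label{thm_LP}
A set $U$ of vertices of a connected graph lies in a normal tree if and only if all $U$-rooted minors have colouring number at most $\aleph_0$.
\end{theorem}

We first bring Theorem~\ref{thm_fat} into its final form. A \emph{link} of a finite non-empty set $s$ of vertices is a finite connected set of vertices, disjoint from $s$, in which every vertex of $s$ has a neighbour. For an infinite cardinal $\mu$, call a set of exactly $\mu$ vertices \emph{$\mu$-stout} if each of its finite non-empty subsets has $\mu^+$ disjoint links. Call a set $U$ \emph{$\mu$-stout-dispersed} if every $\mu$-stout set can be separated from $U$ by fewer than $\mu$ vertices. We omit $\mu$ when $\mu=\aleph_0$.

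\begin{theorem}\label{thm_stout}
A set of vertices of a connected graph lies in a normal tree if and only if it is a countable union of stout-dispersed sets. In particular, a connected graph has a normal spanning tree if and only if its vertex set is such a union.
\end{theorem}

Using only the links of pairs, one sees that every stout set is the set of branch vertices of a fat $TK^{\aleph_0}$. So Theorem~\ref{thm_stout} implies Theorem~\ref{thm_fat} and its predecessors. Its hypothesis on the individual sets is strictly weaker, since a fat $TK^{\aleph_0}$ itself contains no stout set. The next theorem shows that no further improvement of this kind is possible: it lists all graphs that can take the place of $K^{\aleph_0}$ in the existence theorem of \cite{unified}.

\begin{theorem}\label{thm_optimal}
The following are equivalent for every infinite graph $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
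\item A connected graph has a normal spanning tree whenever its vertex set is a countable union of sets, each of which can be finitely separated from every subdivision of $H$.
\item Every connected graph containing no subdivision of $H$ has a normal spanning tree.
\item $|H|\leq\aleph_1$, and there is a countable set $A\subseteq V(H)$ meeting all edges of $H$ such that every vertex outside $A$ has degree at most $3$.
\end{enumerate}
The equivalence remains true if `subdivision' is replaced by `minor model' and `degree at most $3$' by `finite degree'.
\end{theorem}

Thus there is a largest admissible $H$. It arises from $K^{\aleph_0}$ by adding $\aleph_1$ common neighbours to every triple of vertices in the case of subdivisions, and to every finite set of vertices in the case of minors.

Next we turn to trees of arbitrary height. An \emph{order tree} is a partial order with a least element in which all the sets $\dc{t}=\{s\colon s\leq t\}$ are well-ordered. The \emph{height} of a node $t$ is the order type of $\dc{t}\setminus\{t\}$, and the tree has \emph{height at most $\kappa$} if all its nodes have height less than $\kappa$. For an order tree whose nodes are vertices of $G$, normality is defined as above; no edges are required to be present. Brochet and Diestel \cite{brochet} extended Jung's theorem to trees of arbitrary height, and graphs without a $TK^\kappa$ were described in \cite{halin78,diestel92,rst}. Theorem~\ref{thm_stout} is essentially the case $\kappa=\aleph_0$ of the following result.

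\begin{theorem}\label{thm_height}
Let $\kappa$ be an infinite cardinal. A set of vertices of a connected graph lies in a normal order tree of height at most $\kappa$ if and only if it is a union of at most $\kappa$ sets, each of which is $\mu$-stout-dispersed for some regular $\mu\leq\kappa$. If $\kappa$ is regular, one may require $\mu=\kappa$ throughout.
\end{theorem}

Finally, we extend Theorem~\ref{thm_LP} to all cardinals. Given a well-ordered set $(W,\prec)$ of vertices and $w\in W$, let $C_w$ be the component of $G-\{v\in W\colon v\prec w\}$ that contains $w$. The well-order is \emph{$\kappa$-narrow} if $|N(C_w)|<\kappa$ for all $w\in W$, and a set $U$ is \emph{$\kappa$-narrow} if some $W\supseteq U$ has a $\kappa$-narrow well-order. This is the infinite analogue of the description of tree-width by elimination orderings.

\begin{theorem}\label{thm_minors}
Let $\kappa$ be an infinite cardinal. A set $U$ of vertices of a graph $G$ is $\kappa$-narrow if and only if all $U$-rooted minors of $G$ have colouring number at most $\kappa$. If $\kappa$ is regular and $G$ is connected, this holds if and only if $U$ lies in a normal order tree of height at most $\kappa$.
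\end{theorem}

The last assertions of Theorems~\ref{thm_height} and~\ref{thm_minors} both fail at every singular cardinal; see Example~\ref{ex_singular}.

As in \cite{conj,lorenz}, our proof is an induction along continuous chains of sets of small adhesion. Closing sets under maximal families of links adapts an argument for paths from \cite{rst,quickly}, and our treatment of singular cardinalities follows \cite{bckr,conj}, in the spirit of Shelah's compactness theorem \cite{shelah}. The main new ingredient is a partition of a stationary set (Lemma~\ref{lem_split}), which produces the required minor directly and replaces the normal partition trees of \cite{conj,lorenz}. Theorems~\ref{thm_fat} and~\ref{thm_LP} are not used.

\section{Order trees and narrow well-orders}

Our notation follows \cite{book}; in particular, a separator of two sets may contain vertices of these sets. We identify components with their vertex sets. For an order tree $T$, we write $T^{\leq\alpha}$ for the set of nodes of height at most $\alpha$. Throughout, $\kappa$ is an infinite cardinal. The first lemma is standard.

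\begin{lemma}\label{lem_normal}
Let $T$ be a normal order tree in $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every path between two nodes $s,t\in T$ meets $\dc{s}\cap\dc{t}$.
\item If $T'\subseteq T$ is down-closed, then $N(C)$ is a chain for every component $C$ of $G-T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive nodes of $T$ on a path are comparable. Let $m$ be a node of least height on the path. Moving away from $m$ in either direction, we see inductively that all nodes on the path lie in $\{t\colon t\geq m\}$. This gives (a). For (b), join $s,t\in N(C)$ by a path through $C$. It contains a node $m\leq s,t$, and $m\in T'$ forces $m\in\{s,t\}$.
\end{proof}

\begin{lemma}\label{lem_order}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every normal order tree of height at most $\kappa$ has a $\kappa$-narrow well-order.
\item Let $G$ be connected and let $(W,\prec)$ be a non-empty well-ordered set of vertices. Putting $v\leq w$ whenever $w\in C_v$ makes $W$ a normal order tree. If $\kappa$ is regular and $|N(C_v)|<\kappa$ for all $v\preceq w$, then $w$ has height less than $\kappa$.
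\end{enumerate}
\end{lemma}

\begin{proof}
(a) Well-order the tree level by level, and let $v\in N(C_w)$, so that $v\prec w$. A $v$--$w$ path with all vertices but $v$ in $C_w$ contains a node $m\leq v,w$. Since $m\preceq v\prec w$, we have $m\notin C_w$, so $m=v$. Hence $N(C_w)\subseteq\dc{w}$.

(b) Note that $v\leq w$ implies $v\preceq w$, and that $C_v\subseteq C_u$ whenever $u\preceq v$ and $C_v$ meets $C_u$. It follows that $\leq$ is a partial order in which each $\dc{w}$ is a well-ordered chain. As $G$ is connected, the first element of $W$ is the root. A path that meets $W$ in precisely its ends $v\prec w$ lies in $C_v$, so the tree is normal.

If $v<w$, then the connected set $C_v$ contains both $w\in C_w$ and $v\notin C_w$, so it contains some $u\in N(C_w)$. This $u$ satisfies $v\leq u\prec w$. Hence $\dc{w}\subseteq\{w\}\cup\bigcup_{u\in N(C_w)}\dc{u}$, and the last assertion follows by induction along $\prec$.
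\end{proof}

\begin{lemma}\label{lem_omega}
A set $U$ of vertices of a connected graph lies in a normal tree if and only if it lies in a normal order tree of height at most $\omega$.
\end{lemma}

\begin{proof}
The forward implication is clear. For the converse we use Jung's theorem \cite[Satz~6]{jung} that every countable union of dispersed sets in a connected graph lies in a normal tree. So let $T$ be a normal order tree of height at most $\omega$; we show that each $T^{\leq n}$ is dispersed. By Lemma~\ref{lem_normal}(a), a ray that avoids the levels below level $k$ contains at most one node of level $k$. Hence every ray $R$ has a tail in some component $C$ of $G-T^{\leq n}$. By Lemma~\ref{lem_normal}(b), the set $N(C)$ is finite. Together with the finitely many vertices of $R$ outside $C$, it separates $R$ from $T^{\leq n}$.
\end{proof}

Let $(W_i)_{i<\sigma}$ be a sequence of well-ordered sets of vertices, and write $W_{<i}=\bigcup_{j<i}W_j$. Their \emph{concatenation} is the well-order of $W_{<\sigma}$ that lists the sets $W_i\setminus W_{<i}$ one after another, each in the order inherited from $W_i$.

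\begin{lemma}\label{lem_concat}
Let $w\in W_i\setminus W_{<i}$, and let $D$ be the component of $G-W_{<i}$ containing $w$. If $C_w$ is formed in the concatenation and $C_w^i$ in $W_i$, then $N(C_w)\subseteq N(D)\cup N(C^i_w)$.
\end{lemma}

\begin{proof}
The predecessors of $w$ in the concatenation are the vertices of $W_{<i}$ and the predecessors of $w$ in $W_i$. So $C_w\subseteq D\cap C^i_w$, and every neighbour of $C_w$ lies outside $D$ or outside $C^i_w$.
\end{proof}

\section{Obstructions}

Fix a graph $G$ and a set $U\subseteq V(G)$. For a regular uncountable cardinal $\lambda$, a \emph{$\lambda$-filtration} is an increasing sequence $(A_\alpha)_{\alpha<\lambda}$ of sets of fewer than $\lambda$ vertices that is \emph{continuous}, meaning that $A_\alpha=\bigcup_{\beta<\alpha}A_\beta$ at limits. We use Fodor's lemma in the following form.
\begin{itemize}
\item[$(\star)$] If $S\subseteq\lambda$ is stationary and $s_\alpha\subseteq A_\alpha$ is finite for each $\alpha\in S$, then some set occurs as $s_\alpha$ for $\lambda$ many $\alpha$.
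\end{itemize}
Indeed, for limits $\alpha$ we have $s_\alpha\subseteq A_\beta$ for some $\beta<\alpha$. One $\beta$ serves stationarily many $\alpha$, and $A_\beta$ has fewer than $\lambda$ finite subsets.

A \emph{$\kappa$-obstruction at $U$} consists of a $\lambda$-filtration for some regular $\lambda>\kappa$, a stationary set $S\subseteq\lambda$, and, for each $\alpha\in S$,
\begin{itemize}
\item a connected set $D_\alpha\subseteq A_{\alpha+1}\setminus A_\alpha$ that meets $U$, and
\item a set $N_\alpha\subseteq N(D_\alpha)\cap A_\alpha$ of size $\kappa$.
\end{itemize}
The sets $D_\alpha$ are then pairwise disjoint. All our results will follow from the next theorem.

\begin{theorem}\label{thm_engine}
The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $U$ is $\kappa$-narrow.
\item All $U$-rooted minors of $G$ have colouring number at most $\kappa$.
\item There is no $\kappa$-obstruction at $U$.
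\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem_split}
Let a $\kappa$-obstruction at $U$ be given.
\begin{enumerate}[label=\textup{(\alph*)}]
\item By shrinking $S$ and the sets $N_\alpha$, we can obtain a $\kappa$-obstruction at $U$ in which no $N_\alpha$ meets any $D_\beta$.
\item For stationary $S'\subseteq S$, let $H(S')$ be the bipartite graph with sides $S'$ and $\bigcup_{\alpha\in S'}N_\alpha$ in which $\alpha$ is joined to the vertices of $N_\alpha$. Then $H(S')$ has colouring number greater than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Partition $S$ recursively into $S_0$ and $S_1$: put $\alpha$ into $S_0$ if $\kappa$ vertices of $N_\alpha$ lie outside $\bigcup\{D_\beta\colon\beta\in S_0\cap\alpha\}$, and into $S_1$ otherwise. Let $E_i=\bigcup_{\beta\in S_i}D_\beta$, so that $E_0\cap E_1=\emptyset$. If $\alpha\in S_0$, then $|N_\alpha\setminus E_0|=\kappa$, because $N_\alpha\subseteq A_\alpha$ avoids all $D_\beta$ with $\beta\geq\alpha$. If $\alpha\in S_1$, then $|N_\alpha\cap E_0|=\kappa$, and hence $|N_\alpha\setminus E_1|=\kappa$. Choose $i$ such that $S_i$ is stationary, and replace $S$ by $S_i$ and each $N_\alpha$ by $N_\alpha\setminus E_i$.

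(b) Suppose that in some well-order of $H(S')$ every vertex has fewer than $\kappa$ earlier neighbours. Then every $\alpha\in S'$ has a later neighbour $x_\alpha\in N_\alpha$. By $(\star)$, some vertex equals $x_\alpha$ for $\lambda$ many $\alpha$. It has $\lambda>\kappa$ earlier neighbours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_engine}]
$(1)\Rightarrow(2)$. Let $W\supseteq U$ carry a $\kappa$-narrow well-order, and let $H$ be a $U$-rooted minor with branch sets $B_h$. Let $w(h)$ be the first element of $B_h\cap W$, and order $V(H)$ accordingly. Then $B_h\subseteq C_{w(h)}$. If $h'$ is an earlier neighbour of $h$, then the connected set $B_h\cup B_{h'}$ contains $w(h')\notin C_{w(h)}$, so $B_{h'}$ meets $N(C_{w(h)})$. As the branch sets are disjoint, there are fewer than $\kappa$ such $h'$.

\medskip
$(2)\Rightarrow(3)$. Suppose there is a $\kappa$-obstruction at $U$, and choose it as in Lemma~\ref{lem_split}(a). Let $X$ be the set of vertices that lie in $N_\alpha$ for $\lambda$ many $\alpha\in S$. By $(\star)$, the set of $\alpha\in S$ with $N_\alpha\not\subseteq X$ is non-stationary.

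To root the vertices of $X$ we match them to some of the $D_\alpha$, much as in the treatment of barricades in \cite{lorenz}. Enumerate $X$ as $(x_\xi)_{\xi<|X|}$, where $|X|\leq\lambda$, and recursively choose $\gamma_\xi\in S$ with $x_\xi\in N_{\gamma_\xi}$ and $\gamma_\xi>\sup_{\eta<\xi}\gamma_\eta$. The set $\Gamma$ of all $\gamma_\xi$ contains none of its limit points, so it is non-stationary. Hence
\[
S'=\{\alpha\in S\setminus\Gamma\colon N_\alpha\subseteq X\}
\]
is stationary. The sets $\{x_\xi\}\cup D_{\gamma_\xi}$, together with the sets $D_\alpha$ for $\alpha\in S'$, are disjoint and connected, and they all meet $U$. They show that $H(S')$ is a $U$-rooted minor of $G$. By Lemma~\ref{lem_split}(b), assertion (2) fails.

\medskip
$(3)\Rightarrow(1)$. For $Y\subseteq V(G)$, a \emph{$Y$-link} is a link that meets $Y$. Call a finite non-empty set $s$ \emph{$Y$-linked} if it has $\kappa^+$ disjoint $Y$-links; we treat a vertex as a singleton. If $s$ is not $Y$-linked, let $F_Y(s)$ be the union of a maximal family of disjoint $Y$-links of $s$. This set has size at most $\kappa$, avoids $s$, and meets every $Y$-link of $s$. If $s$ is $Y$-linked, let $F_Y(s)=\emptyset$.

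If a set $C$ avoids $Y$, then every $Y$-link of a vertex of $C$ meets $N(C)$. In particular:
\begin{itemize}
\item[$(\dagger)$] If $C\cap Y=\emptyset$ and $|N(C)|\leq\kappa$, then no vertex of $C$ is $Y$-linked.
\end{itemize}

Call a set $W$ \emph{closed} if it contains every $W$-linked vertex. Let $\hat U$ consist of $U$ and all $U$-linked vertices. Then $\hat U$ is closed. Indeed, let $x\notin\hat U$, and let $C$ be the component of $G-F_U(x)$ containing $x$. Then $C$ avoids $U$, as otherwise it would include a $U$-link of $x$. By $(\dagger)$ it avoids $\hat U$, and by $(\dagger)$ again, $x$ is not $\hat U$-linked.

It thus suffices to prove, by induction on $|W|$, that \emph{every closed set $W\subseteq\hat U$ has a $\kappa$-narrow well-order}. If $|W|\leq\kappa$, any well-order of type $|W|$ will do. So let $|W|>\kappa$.

Call a set $A\subseteq V(G)$ \emph{saturated} if it includes $F_{V(G)}(s)\cup F_W(s)$ for all finite non-empty $s\subseteq A$. Unions of chains of saturated sets are saturated, and every set $Y$ lies in a saturated set of size at most $|Y|+\kappa$. Call $A$ \emph{good} if it is saturated and every component of $G-A$ that meets $U$ has fewer than $\kappa$ neighbours.

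\begin{claim}\label{clm_comp}
If $A$ is good and $D$ is a component of $G-A$ that meets $W$, then $N(D)\subseteq W$ and $|N(D)|<\kappa$.
\end{claim}

Every finite non-empty set $s\subseteq N(D)$ has a $W$-link inside $D$. This link avoids $F_{V(G)}(s)\cup F_W(s)\subseteq A$, so $s$ is $W$-linked. As $W$ is closed, we get $N(D)\subseteq W$.

It remains to show that $D$ meets $U$. Suppose not. Then a vertex of $D\cap W\subseteq\hat U\setminus U$ has a family $\mathcal B$ of $\kappa^+$ disjoint $U$-links, all of which meet $N(D)$. For $\alpha<\kappa^+$ we recursively construct a connected set $D_\alpha$ of size at most $\kappa$ and a vertex $y_\alpha\in D_\alpha\cap N(D)$. The set $A_\alpha=\bigcup_{\beta<\alpha}D_\beta$ has size at most $\kappa$, so some $B\in\mathcal B$ avoids it. Pick $y_\alpha\in B\cap N(D)$. For each $\beta<\alpha$, the pair $\{y_\beta,y_\alpha\}\subseteq N(D)$ has $\kappa^+$ disjoint links, so we may pick one that avoids $A_\alpha$. Let $D_\alpha$ be the union of $B$ and these links. It is connected, meets $U$, avoids $A_\alpha$, and has all $y_\beta$ with $\beta<\alpha$ as neighbours. With $S=\kappa^+\setminus\kappa$, this is a $\kappa$-obstruction at $U$, contrary to (3).

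\begin{claim}\label{clm_regular}
If $\lambda>\kappa$ is regular, then every set $Y$ of at most $\lambda$ vertices is covered by a $\lambda$-filtration of good sets. In particular, every set of $\mu\geq\kappa$ vertices lies in a good set of size $\mu$.
\end{claim}

We build a $\lambda$-filtration of saturated sets, starting with $A_0=\emptyset$ and taking unions at limits. If $A_\alpha$ is not good, then some component of $G-A_\alpha$ meets $U$ and has at least $\kappa$ neighbours. Inside it, choose a connected set $D_\alpha$ of size at most $\kappa$ that meets $U$ and has $\kappa$ neighbours in $A_\alpha$. If $A_\alpha$ is good, let $D_\alpha=\emptyset$. Let $A_{\alpha+1}$ be a saturated set of size less than $\lambda$ that includes $A_\alpha\cup D_\alpha$ and the $\alpha$th element of $Y$, if there is one. By (3), the set of $\alpha$ for which $A_\alpha$ is not good is non-stationary. Restricting the sequence to a closed unbounded set avoiding these $\alpha$ gives the desired filtration. For the second assertion take $\lambda=\mu^+$; by regularity, one term of the filtration includes the given set.

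\begin{claim}\label{clm_chain}
The set $W$ is covered by a continuous increasing sequence of good sets, each of size less than $|W|$.
\end{claim}

Write $W=\{w_\xi\colon\xi<\lambda\}$ with $\lambda=|W|$. By Claim~\ref{clm_regular} we may assume that $\lambda$ is singular. Fix a continuous increasing sequence $(\lambda_i)_{i<\cf\lambda}$ of cardinals below $\lambda$ with supremum $\lambda$ and $\lambda_0>\kappa+\cf\lambda$. By recursion on $j<\kappa^+$, use Claim~\ref{clm_regular} to choose for each $i<\cf\lambda$ a good set $A_{i,j}=\{a^{i,j}_\xi\colon\xi<\lambda_i\}$ that includes the following set of size $\lambda_i$:
\[
\{w_\xi\colon\xi<\lambda_i\}\cup\{a^{i',j'}_\xi\colon i'<\cf\lambda,\ j'<j,\ \xi<\min(\lambda_i,\lambda_{i'})\}.
\]
Let $A_i=\bigcup_{j<\kappa^+}A_{i,j}$. These sets have size $\lambda_i$ and cover $W$. We have $A_{i',j'}\subseteq A_{i,j}$ whenever $i'\leq i$ and $j'<j$, so the sets $A_i$ increase with $i$. If $\ell<\cf\lambda$ is a limit and $\xi<\lambda_\ell$, then $\xi<\lambda_i$ for some $i<\ell$, and so $a_\xi^{\ell,j}\in A_{i,j+1}$. Hence the sequence $(A_i)$ is continuous. Finally, each $A_i$ is good. It is saturated, and if a component $D$ of $G-A_i$ meeting $U$ had $\kappa$ distinct neighbours, then these would lie in a single $A_{i,j}$. They would be neighbours of the component of $G-A_{i,j}$ that includes $D$, although $A_{i,j}$ is good.

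\medskip
To complete the induction, take $(A_i)_{i<\sigma}$ from Claim~\ref{clm_chain} and put $W_i=W\cap A_i$. Every vertex $w\in W\setminus W_i$ lies in a component $D$ of $G-A_i$. By Claim~\ref{clm_comp}, this $D$ has fewer than $\kappa$ neighbours, all in $W_i$; so it is also a component of $G-W_i$. By $(\dagger)$, the vertex $w$ is not $W_i$-linked. Since all $W_i$-linked vertices are $W$-linked and so lie in $W$, it follows that $W_i$ is closed. As $|W_i|<|W|$, the set $W_i$ has a $\kappa$-narrow well-order.

Concatenate these well-orders. If $w\in W_i\setminus W_{<i}$, then $i$ is not a limit, by continuity. So $W_{<i}$ is empty or equal to $W_{i-1}$, and in either case the component of $G-W_{<i}$ containing $w$ has fewer than $\kappa$ neighbours. By Lemma~\ref{lem_concat}, the concatenation is a $\kappa$-narrow well-order of $W$.
\end{proof}

\begin{corollary}\label{cor_union}
Every union of at most $\kappa$ many $\kappa$-narrow sets is $\kappa$-narrow.
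\end{corollary}

\begin{proof}
Given a $\kappa$-obstruction at $\bigcup_{i<\kappa}U_i$, let $S_i$ be the set of $\alpha\in S$ for which $D_\alpha$ meets $U_i$. As $\lambda>\kappa$ is regular, some $S_i$ is stationary, which gives a $\kappa$-obstruction at $U_i$. Now apply Theorem~\ref{thm_engine}.
\end{proof}

\begin{corollary}\label{cor_stout}
Every $\kappa$-stout-dispersed set is $\kappa$-narrow.
\end{corollary}

\begin{proof}
If $U$ is not $\kappa$-narrow, there is a $\kappa$-obstruction at $U$. Suppose that for each $\alpha\in S$ some finite non-empty set $s_\alpha\subseteq N_\alpha$ is not $U$-linked. By $(\star)$, one set $s$ equals $s_\alpha$ for $\lambda$ many $\alpha$. The corresponding sets $D_\alpha$ are disjoint and each includes a $U$-link of $s$, a contradiction.

So for some $\alpha$, all finite non-empty subsets of $N_\alpha$ are $U$-linked. In particular, $N_\alpha$ is $\kappa$-stout. Given a set $Z$ of fewer than $\kappa$ vertices, there are a vertex $x\in N_\alpha\setminus Z$ and a $U$-link of $x$ that avoids $Z$, so $Z$ does not separate $N_\alpha$ from $U$. Hence $U$ is not $\kappa$-stout-dispersed.
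\end{proof}

\section{The proof of the existence theorems}

\begin{proof}[Proof of Theorem~\ref{thm_minors}]
Combine Theorem~\ref{thm_engine} with Lemma~\ref{lem_order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_height}]
Suppose first that $U$ lies in a normal order tree $T$ of height at most $\kappa$. For $\alpha<\kappa$ choose a regular cardinal $\mu$ with $\alpha<\mu\leq\kappa$, taking $\mu=\kappa$ if $\kappa$ is regular. It suffices to show that $T^{\leq\alpha}$ is $\mu$-stout-dispersed. Note that all its chains have size less than $\mu$.

Let $X$ be $\mu$-stout. No two vertices of $X$ can be separated by fewer than $\mu$ other vertices, so $X\cap T^{\leq\alpha}$ is a chain by Lemma~\ref{lem_normal}(a). Hence $X$ meets some component $C$ of $G-T^{\leq\alpha}$. By Lemma~\ref{lem_normal}(b) we have $|N(C)|<\mu$, and therefore $X\subseteq C\cup N(C)$. Thus $N(C)$ separates $X$ from $T^{\leq\alpha}$.

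Conversely, let $\emptyset\neq U=\bigcup_{i<\kappa}U_i$, where $U_i$ is $\mu_i$-stout-dispersed and $\mu_i\leq\kappa$ is regular. By Corollary~\ref{cor_stout}, each $U_i$ is $\mu_i$-narrow, and hence $\nu$-narrow for all $\nu\geq\mu_i$. If $\kappa$ is regular, then $U$ is $\kappa$-narrow by Corollary~\ref{cor_union}, and Lemma~\ref{lem_order}(b) provides the tree.

If $\kappa$ is singular, then $\mu_i<\kappa$ for all $i$. Choose regular cardinals $\kappa_j<\kappa$ for $j<\cf\kappa$, with supremum $\kappa$, such that $\kappa_j>\sum_{j'<j}\kappa_{j'}$. The sets
\[
U^j=\bigcup\{U_i\colon i<\kappa_j,\ \mu_i\leq\kappa_j\}
\]
cover $U$. By Corollary~\ref{cor_union}, each $U^j$ lies in a set $W_j$ with a $\kappa_j$-narrow well-order. By Lemmas~\ref{lem_order}(b) and~\ref{lem_normal}(b), every component of $G-W_j$ has at most $\kappa_j$ neighbours. Consequently, every component of $G-W_{<j}$ has at most $\sum_{j'<j}\kappa_{j'}<\kappa_j$ neighbours. By Lemma~\ref{lem_concat}, the concatenation of the $W_j$ satisfies $|N(C_w)|<\kappa_j$ for all $w$ in its initial segment $W_{<j+1}$. In the normal order tree that Lemma~\ref{lem_order}(b) associates with the concatenation, all nodes of $W_j$ therefore have height less than $\kappa_j$. This tree includes $U$ and has height at most $\kappa$.
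\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stout}]
Apply Theorem~\ref{thm_height} with $\kappa=\aleph_0$, and then Lemma~\ref{lem_omega}.
\end{proof}

\section{Optimality}

An \emph{$(\aleph_0,\aleph_1)$-graph} is a bipartite graph with sides of sizes $\aleph_0$ and $\aleph_1$ in which all vertices of the uncountable side have infinite degree. We shall use that there is a connected graph with neither a normal spanning tree nor an $(\aleph_0,\aleph_1)$-graph as a minor \cite[Theorem~3.1]{obstruction}.

\begin{proof}[Proof of Theorem~\ref{thm_optimal}]
We treat subdivisions and minors together. The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $G_1=K_{\aleph_0,\aleph_1}$, with countable side $X=\{x_0,x_1,\ldots\}$. Let $G_2$ arise from $G_1$ by replacing every vertex of the uncountable side with a ray whose $n$th vertex is joined to $x_n$, for all $n$. Both graphs have an $\aleph_0$-obstruction at their vertex set: let $D_\alpha$ be the $\alpha$th vertex of the uncountable side, respectively the $\alpha$th ray, and let $A_\alpha=X\cup\bigcup_{\beta<\alpha}D_\beta$. So neither has a normal spanning tree, by Theorem~\ref{thm_engine} and Lemma~\ref{lem_order}(a).

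In both versions of (ii), it follows that $H$ is a minor of $G_1$. Hence $|H|\leq\aleph_1$, and the vertices of $H$ whose branch sets meet $X$ form a countable set $A$ that meets all edges of $H$. In the version for subdivisions, $G_2$ contains a subdivision of $H$. So only countably many vertices of $H$ have degree greater than $3$, and we add these to $A$. In the version for minors, $H$ is a minor of the graph from \cite{obstruction} mentioned above, and so contains no $(\aleph_0,\aleph_1)$-graph. Thus only countably many vertices outside $A$ have infinite degree, and we add these to $A$.

(iii)$\Rightarrow$(i). We show that every stout set $X$ in a graph $G$ lies in a subdivision, respectively a minor model, of $H$. Then the sets in (i) are stout-dispersed, and Theorem~\ref{thm_stout} applies.

As $H$ is infinite, we may assume that $A$ is infinite, and identify it with $X$. For every edge $e=ab$ of $H[A]$ choose a link $B_e$ of $\{a,b\}$. For every vertex $h\notin A$ choose a link $B_h$ of $N_H(h)$, or of an arbitrary vertex of $X$ if $h$ is isolated. We make these choices in a sequence of length at most $\omega_1$. At each step only countably many vertices have been used, so we can keep the links disjoint from $X$ and from each other.

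For a minor model, use $B_h$ as the branch set of $h$, and add each $B_e$ to the branch set of one end of $e$. For a subdivision, route each edge $e$ through $B_e$. For $h\notin A$, attach the at most three vertices of $N_H(h)$ as leaves to a spanning tree of $B_h$. The resulting tree contains a vertex of $B_h$ with paths to these leaves that are disjoint apart from this vertex, and we use it as the branch vertex for $h$.
\end{proof}

The special form of Theorems~\ref{thm_height} and~\ref{thm_minors} at singular cardinals is also necessary.

\begin{example}\label{ex_singular}
For every singular $\kappa$ there is a connected graph $G$ that has no $\kappa$-stout set, although $V(G)$ carries no normal order tree of height at most $\kappa$. In particular, $V(G)$ is $\kappa$-stout-dispersed, and hence $\kappa$-narrow by Corollary~\ref{cor_stout}.
\end{example}

\begin{proof}
Let $\theta=\cf\kappa$, and let $(\kappa_j)_{j<\theta}$ be infinite cardinals below $\kappa$ with supremum $\kappa$. Let $P=\bigcup_{\delta<\theta}\prod_{j<\delta}\kappa_j^+$. Join two distinct functions in $P$ if one extends the other, or if they are \emph{siblings}, meaning that for some $j$ they both have domain $j+1$ and agree below $j$. For each $f\in\prod_{j<\theta}\kappa_j^+$ add $\kappa^+$ new vertices, the \emph{tops} of $f$, and join them to all the restrictions $f|\delta$ with $\delta<\theta$. The resulting graph $G$ is connected.

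Suppose that $V(G)$ carries a normal order tree of height at most $\kappa$. Cliques of $G$ are chains in this tree, so among $\kappa_j^+$ pairwise siblings one has height at least $\kappa_j$. Recursively we find $f$ such that $f|(j+1)$ has height at least $\kappa_j$ for all $j<\theta$. At most $\kappa$ nodes lie below some $f|\delta$, so some top of $f$ lies below none of them. It then lies above all of them and has height at least $\kappa$, a contradiction.

Now suppose that $X$ is $\kappa$-stout. As tops have degree $\theta$, we have $X\subseteq P$. Let $p,q\in P$ be distinct and non-adjacent, and let $j$ be the first coordinate in which they differ. As they are not siblings, we may assume that $p\neq p':=p|(j+1)$. Let $C$ consist of the proper extensions of $p'$ in $P$ and the tops of all $f$ extending $p'$. All neighbours of $C$ are restrictions of $p'$, so $N(C)$ is a set of at most $\theta$ vertices, other than $p$ and $q$, that separates $p$ from $q$. Hence $X$ is a clique. If $X$ contains two siblings with domain $j+1$, then all its other elements are siblings or common restrictions of these two, and $|X|\leq\kappa_j^++\theta$. Otherwise $X$ is totally ordered by extension, and $|X|\leq\theta$. Either way $|X|<\kappa$, a contradiction.
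\end{proof}

When $\kappa$ is regular and uncountable and $U=V(G)$, it suffices to consider topological minors in Theorem~\ref{thm_minors}. To see this, take a $\kappa$-obstruction, attach the vertices of $N_\alpha$ as leaves to a rooted spanning tree of $D_\alpha$, and keep only the paths from the root to these leaves. This tree has $\kappa$ vertices, so one of them has $\kappa$ children. After shrinking $D_\alpha$ and $N_\alpha$, we may thus assume that $D_\alpha\cup N_\alpha$ spans a subdivided star with leaf set $N_\alpha$. Lemma~\ref{lem_split} then yields a subdivision in $G$ of a graph $H(S)$ with colouring number greater than $\kappa$. For $\kappa=\aleph_0$ topological minors do not suffice, as the graph $G_2$ above shows.

We have proved Theorem~\ref{thm_optimal} only for normal spanning trees. We do not know, for uncountable $\kappa$, exactly which graphs are minors of every graph whose vertex set is not $\kappa$-narrow.

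\end{document}
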